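\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=3cm,right=3cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\dist}{dist}
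\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[The alternative Daugavet property in complex reflexive spaces]{An asymptotic approach to the alternative Daugavet property in complex reflexive spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real reflexive Banach space with the alternative Daugavet property (aDPr, for short) is finite-dimensional. Whether this holds for complex spaces has been asked since 1999. We prove it under assumptions on the asymptotic structure of the space which place no restriction on its local structure. In particular, there is no equivalent norm with the aDPr, and so none with numerical index one, on the complex spaces of Tsirelson and Schlumprecht, on their duals, on $T\oplus T^*$, or on any infinite-dimensional subspace of a quotient of an $\ell_p$-sum of finite-dimensional spaces, $1<p<\infty$. The main tool holds in every reflexive space: a spear vector which is a nontrivial weak limit of spear vectors has infinite-dimensional real subspaces of almost tangent directions. We also show that the operator version of the real theorem is false over the complex field. Namely, complex $\ell_2$ has two equivalent norms between which the identity is a spear operator. The question for arbitrary reflexive spaces is left open.
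\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Banach space $X$ has the \emph{alternative Daugavet property} (aDPr, for short) \cite{MO} if the equation
\begin{equation}\label{eq:aDE}
\max_{\theta\in S_{\K}}\norm{\id_X+\theta T}=1+\norm{T}
\end{equation}
holds for all rank-one operators $T$ on $X$. It holds for all operators exactly when the numerical index $n(X)$ equals one, and the two conditions are equivalent for spaces with the Radon-Nikod\'ym property (RNP, for short). The basic examples are $C(K)$ and $L^1(\mu)$. For background we refer to \cite{KMMP,KMP,KMRW}.

Over the real field, \eqref{eq:aDE} has strong isomorphic consequences. L\'opez, Mart\'{\i}n and Pay\'a \cite{LMP} proved that an infinite-dimensional real space with the RNP and numerical index one contains $\ell_1$, and so it is not reflexive. Later, Avil\'es, Kadets, Mart\'{\i}n, Mer\'{\i} and Shepelska \cite{AKMMS} showed that the dual of every infinite-dimensional real space with the aDPr contains $\ell_1$. These proofs rest on the fact that a real number of modulus one is $\pm1$, which allows one to use theorems of Rosenthal and Fonf. They say nothing about the following question (see \cite{KMP}, \cite[Problem 12.6]{KMRW} and, for a recent mention, \cite{PRS}).

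\begin{problem}\label{prob:main}
Does some infinite-dimensional complex reflexive Banach space have the aDPr or, equivalently, numerical index one?
\end{problem}

Dantas, del R\'{\i}o and Raunig \cite{DRR} returned to this problem through their $G$-Daugavet property ($G$-DPr, for short), in which a group $G$ of isometries takes the place of $S_\K$ in \eqref{eq:aDE}. They showed that large groups can give the $G$-DPr to infinite-dimensional reflexive spaces, that finite subgroups of $S_\C$ cannot, and that the case of infinite subgroups of $S_\C$ is Problem \ref{prob:main}. One difficulty is that no approximate obstruction exists. By a theorem of Finet, Mart\'{\i}n and Pay\'a \cite{FMP}, every separable space has equivalent norms with numerical index arbitrarily close to one. In fact, we have found no published example of a complex Banach space which cannot be renormed to have numerical index one.

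Our main result provides a large class of such spaces. The terminology is recalled in Section \ref{sec:notation}.

\begin{theorem}\label{thm:main}
Let $X$ be a separable, reflexive, infinite-dimensional complex Banach space. Suppose that $X$ or $X^*$, regarded as a real space, satisfies one of the following conditions.
\begin{itemize}
\item[(a)] It is isomorphic to $Y\oplus Y'$, where, for some $1<q<2$,
\begin{itemize}
\item[$\bullet$] $Y$ is infinite-dimensional and embeds into a reflexive space with an FDD which has a lower $\ell_q$-estimate, and which either is unconditional or has an upper $\ell_r$-estimate for some $r>1$;
\item[$\bullet$] $Y'$, which may be $\{0\}$, has property $(S_p)$ for some $p>q$.
\end{itemize}
\item[(b)] It embeds into an $\ell_2$-sum of finite-dimensional spaces.
\end{itemize}
Then no equivalent norm on $X$ has the aDPr.
\end{theorem}

\begin{corollary}\label{cor:examples}
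None of the following complex spaces, when infinite-dimensional, has an equivalent norm with the aDPr.
\begin{itemize}
\item[(1)] Finite direct sums $X_1\oplus\dots\oplus X_n$, where $X_j$ is a subspace of a quotient of an $\ell_{p_j}$-sum of finite-dimensional spaces and $1<p_j<\infty$.
\item[(2)] Subspaces of the Tsirelson space $T$ and of the Schlumprecht space $S$, quotients of $T^*$ and $S^*$, and the spaces $T\oplus T^*$ and $S\oplus S^*$.
\item[(3)] Separable reflexive spaces with an equivalent asymptotically uniformly convex norm of power type $q$ and an equivalent asymptotically uniformly smooth norm of power type $r$, where $1<r\leq q<\infty$ and either $q<2$, or $r>2$, or $q=r=2$.
\end{itemize}
In particular, no equivalent norm on these spaces has numerical index one, or the $H$-DPr for a subgroup $H\leq S_\C$ acting by multiplication.
\end{corollary}

The list includes the reflexive spaces which most resemble $\ell_1$ and $c_0$, either locally, like $(\bigoplus_n\ell_1^n)_{\ell_p}$ and $(\bigoplus_n\ell_\infty^n)_{\ell_p}$, or asymptotically, like $T$ and $T^*$. We do not solve Problem \ref{prob:main} in full.

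Our second result explains why the complex case calls for a different proof. Following \cite{KMMP}, a norm-one operator $J:X_1\to X_2$ is a \emph{spear operator} if $\max_{\theta\in S_\K}\norm{J+\theta T}=1+\norm{T}$ for every operator $T:X_1\to X_2$. The real arguments apply to any such $J$: if it has infinite rank, then $X_1^*$ contains $\ell_1$ \cite[Chapter 6]{KMMP}. For complex scalars this fails even for isomorphisms.

\begin{theorem}\label{thm:spear}
There are two equivalent norms $\norm{\cdot}_1$ and $\norm{\cdot}_2$ on the separable infinite-dimensional complex Hilbert space $\mathcal H$ such that the identity from $(\mathcal H,\norm{\cdot}_1)$ to $(\mathcal H,\norm{\cdot}_2)$ is a spear operator.
\end{theorem}

\subsection{Outline of the results}

In Section \ref{sec:tangent} we study the set $A$ of vectors on which every extreme functional has modulus one. If $b\in A$ is a weak limit of points of $A$ which stay away from $b$, then Proposition \ref{prop:tangent} produces directions $w$ in which $\norm{b+tw}$ is, up to a small error, at most $1+O(t^2)$.

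Section \ref{sec:below} deals with condition (a) of Theorem \ref{thm:main}. We maximize a quantity which increases by a multiple of $t^q$ when $b$ is replaced by $b+tw$. Since $q<2$, this gain exceeds the loss caused by normalizing. The point is to make sure that the maximum is almost attained at a vector $b$ as above, although the isolated points of $A$ may well be dense in $A$. For this we define the quantity by means of functionals all of whose coordinates are small.

When $q=2$, gain and loss have the same order. Section \ref{sec:two} treats this case by adding up an inequality over many scales, and then derives Theorem \ref{thm:main} and Corollary \ref{cor:examples}. Section \ref{sec:spear}, which is independent of the others, contains the proof of Theorem \ref{thm:spear}.

\subsection{Notation}\label{sec:notation}

We write $B_X$, $S_X$ and $X^*$ for the unit ball, the unit sphere and the dual of a Banach space $X$ over $\K=\R$ or $\C$, and $\ext B_{X^*}$ for the set of extreme points of $B_{X^*}$. A family of subsets of $\N$ is \emph{compact} if it is closed in $\{0,1\}^\N$.

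The letter $Z$ always denotes a real Banach space, with norm $|\cdot|$, which has a finite-dimensional decomposition (FDD, for short) $(E_k)$. The dual norm is also written $|\cdot|$. For an interval $I\subseteq\N$, we denote by $P_I$ the corresponding projection, and we put $P_n=P_{[1,n]}$, $P_0=0$ and $P_{>n}=\id_Z-P_n$. The $k$-th coordinates of $z\in Z$ and $g\in Z^*$ are $z[k]$ and $g[k]$. A functional $g$ is \emph{$\delta$-flat} if it is finitely supported and $|g[k]|\leq\delta$ for all $k$. After renorming $Z$, we always assume that $\norm{P_I}\leq1$ for all intervals, and that an unconditional FDD is $1$-unconditional.

The FDD has a \emph{lower $\ell_q$-estimate}, respectively an \emph{upper $\ell_r$-estimate}, if there is $C$ such that
\[
\Big(\sum_j|z_j|^q\Big)^{1/q}\leq C\Big|\sum_jz_j\Big|,\qquad\text{respectively}\qquad\Big|\sum_jz_j\Big|\leq C\Big(\sum_j|z_j|^r\Big)^{1/r},
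\]
for all finite sequences $(z_j)$ with successive supports. All these properties are inherited by blockings of the FDD. A space has \emph{property $(S_p)$} if each weakly null sequence in it has a subsequence dominated by the unit vector basis of $\ell_p$.

Asymptotic uniform convexity and smoothness (AUC and AUS, for short) appear only in Corollary \ref{cor:examples}. We refer to \cite{JLPS} for these notions.

\section{Spear vectors and their tangent directions}\label{sec:tangent}

For a reflexive space $X$, put
\[
A=\{a\in X: |f(a)|=1\text{ for every }f\in\ext B_{X^*}\}.
\]
Its elements are the \emph{spear vectors} of $X$ (see \cite{KMMP}). The set $A$ is weakly closed and contained in $S_X$, so it is weakly compact. We use the aDPr only through the following known fact.

\begin{lemma}\label{lem:LMP}
If $X$ is reflexive and has the aDPr, then $B_X$ is the closed convex hull of $A$. Hence every continuous real-linear functional attains its supremum over $B_X$ at a point of $A$.
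\end{lemma}

\begin{proof}
We have $n(X)=1$ by \cite{MO}. By \cite[Lemma 1]{LMP}, the denting points of $B_X$ belong to $A$, and their closed convex hull is $B_X$.
\end{proof}

For $a,b\in A$ and $f\in\ext B_{X^*}$, expanding $|f(b)+f(a-b)|^2=1$ gives
\begin{equation}\label{eq:circle}
\re\big(\overline{f(b)}\,f(a-b)\big)=-\tfrac12|f(a-b)|^2.
\end{equation}
We will combine differences $a-b$ so that the quadratic terms on the right become negligible. The next lemma allows this. Its proof is a form of Fonf's argument on countable boundaries \cite{Fonf}.

\begin{lemma}\label{lem:fonf}
Let $(x_i)$ be a sequence of nonzero vectors in a real or complex reflexive space $X$. For a real sequence $c=(c_i)$, put
\[
N(c)=\sup_{f\in B_{X^*}}\sum_i|c_i|\,|f(x_i)|.
\]
Let $\F$ be a compact family of finite subsets of $\N$ which contains the singletons, and let $\e>0$. Then there is a finitely supported $c\neq0$ such that $N(c\one_F)\leq\e N(c)$ for all $F\in\F$.
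\end{lemma}

\begin{proof}
Put $M(c)=\sup_{F\in\F}N(c\one_F)$ and suppose that $M(c)\geq\e N(c)$ for all finitely supported $c$. As a function of a single coordinate, $M$ is continuous and tends to infinity. So we can choose $c_1,c_2,\dots$ successively in such a way that
\[
M(c\one_{[1,n]})=2-1/n\qquad(n\in\N).
\]
Then $N(c)\leq2/\e$, that is, the series $\sum c_ix_i$ is weakly unconditionally Cauchy. Since $X$ is reflexive, the series converges unconditionally, and therefore $N(c\one_{(n,\infty)})\to0$. It follows that $F\mapsto N(c\one_F)$ is continuous on $\F$. This function attains its supremum, which is at least $2$, at some $F\in\F$. But $F\subseteq[1,n]$ for some $n$, and then $N(c\one_F)\leq2-1/n$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:tangent}
Let $X$ be reflexive and let $b\in A$. Let $(\xi_i)$ be a weakly null sequence with $\inf_i\norm{\xi_i}>0$ and $b+\xi_i\in A$ for all $i$. For every $\e>0$ there is a finite combination $w=\sum_ic_i\xi_i$ with real coefficients such that $\norm{w}=1$, $\max_i|c_i|\leq\e$ and
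\[
\big|\re\big(\overline{f(b)}\,f(w)\big)\big|\leq\e\qquad\text{for every }f\in\ext B_{X^*}.
\]
\end{proposition}

\begin{proof}
Put $\kappa=\inf_i\norm{\xi_i}$, take $0<\eta<\kappa$, and let
\[
\F=\{F\subseteq\N:\text{ there is }f\in B_{X^*}\text{ with }|f(\xi_i)|\geq\eta\text{ for all }i\in F\}.
\]
This family is compact because $B_{X^*}$ is weak$^*$ compact. It consists of finite sets because $(\xi_i)$ is weakly null, and it contains the singletons. Lemma \ref{lem:fonf} gives a finitely supported $c\neq0$ with $N(c\one_F)\leq\eta N(c)$ for all $F\in\F$.

Changing the signs of the $c_i$ does not affect this property. Take $f\in B_{X^*}$ at which $N(c)$ is attained. One of the sums $\sum|c_i||\re f(\xi_i)|$ and $\sum|c_i||\im f(\xi_i)|$ is at least $N(c)/2$. So we can choose the signs in such a way that $w=\sum c_i\xi_i$ has norm at least $N(c)/2$. After scaling, $\norm{w}=1$ and $N(c)\leq2$. Testing on singletons, we get $|c_i|\leq2\eta/\kappa$.

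Now let $f\in\ext B_{X^*}$ and $F=\{i:|f(\xi_i)|\geq\eta\}\in\F$. By \eqref{eq:circle} and $\norm{\xi_i}\leq2$,
\[
\big|\re\big(\overline{f(b)}f(w)\big)\big|\leq\frac12\sum_i|c_i||f(\xi_i)|^2\leq\frac12\big(\eta N(c)+2N(c\one_F)\big)\leq3\eta .
\]
It remains to take $\eta$ small enough.
\end{proof}

\begin{remark}
For real scalars, the conclusion of Proposition \ref{prop:tangent} is absurd when $\e<1$. So in that case $A$ is norm compact, and Lemma \ref{lem:LMP} gives back the theorem of \cite{LMP} for reflexive spaces. For complex scalars, the conclusion says that $f(w)$ is almost tangent to the unit circle at $f(b)$, for all extreme $f$ at once.
\end{remark}

\section{Lower estimates with exponent smaller than two}\label{sec:below}

\subsection{Flat functionals}

We need to norm some vector of a given subspace by a flat functional. It is essential that the constant $1/2$ below depends neither on $\delta$ nor on the subspace.

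\begin{lemma}\label{lem:flat}
Let $Z$ be reflexive. Suppose that its FDD has a lower $\ell_q$-estimate for some $q<\infty$, and that it is unconditional or has an upper $\ell_r$-estimate for some $r>1$. Let $W\subseteq Z$ be an infinite-dimensional linear subspace, $n\in\N$ and $0<\delta<1$. Then there are $w\in W$ and a $\delta$-flat $h\in B_{Z^*}$ such that
\[
|w|=1,\qquad P_nw=0,\qquad P_n^*h=0,\qquad h(w)\geq1/2.
\]
\end{lemma}

\begin{proof}
Choose successive finite intervals $I_1<I_2<\cdots$ in $(n,\infty)$, unit vectors $z_i$ supported in $I_i$, and $w_i\in W\cap\ker P_n$ with $|w_i-z_i|\leq2^{-i}/10$. It is enough to find a finite combination $z=\sum c_iz_i$ with $|z|=1$ and a $\delta$-flat $h\in B_{Z^*}$ with $P_n^*h=0$ and $h(z)\geq3/4$. Indeed, then $|c_i|\leq1$, so $\sum c_iw_i$ is within $1/10$ of $z$, and its normalization is the required $w$.

\smallskip\noindent
\textbf{Case 1:} the FDD is $1$-unconditional. Let $\F$ consist of the sets $F$ for which some $g\in B_{Z^*}$ satisfies $|P_{I_i}^*g|\geq\delta$ for all $i\in F$. This family is compact and contains the singletons. Its members are finite because the FDD is shrinking. For the sequence $(z_i)$ we have $N(c)=|\sum c_iz_i|$. So Lemma \ref{lem:fonf} gives a finite combination $z=\sum c_iz_i$ with $|z|=1$ and $|\sum_{i\in F}c_iz_i|\leq1/4$ for all $F\in\F$. Take $g\in B_{Z^*}$ with $g(z)=1$, and let $h$ be the sum of those $P_{I_i}^*g$ for which $c_i\neq0$ and $|P^*_{I_i}g|<\delta$. Then $h$ is $\delta$-flat, $|h|\leq1$ and $h(z)\geq3/4$.

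\smallskip\noindent
\textbf{Case 2:} the FDD has an upper $\ell_r$-estimate. Then there is $K$ such that each $g\in B_{Z^*}$ satisfies $|P_J^*g|>\delta/2$ for at most $K$ pairwise disjoint intervals $J$. Fix an integer $L\geq\max\{1,2K/\delta\}$. By the lower estimate, there is $M$ such that every sum of $M$ distinct vectors $z_i$ has norm at least $16L$.

For $s=\{i_1<\dots<i_M\}$, put $z_s=\sum_{i\in s}z_i$. Put also $J_1=I_{i_1}$ and $J_\nu=(\max I_{i_{\nu-1}},\max I_{i_\nu}]$ for $2\leq\nu\leq M$. Choose $h_s\in B_{Z^*}$ supported in $\bigcup_\nu J_\nu$ with $h_s(z_s)=|z_s|$, and let
\[
\Lambda(s)=\{\nu\leq M:|P_{J_\nu}^*h_s|>\delta/2\}.
\]
By Ramsey's theorem, $\Lambda(s)$ takes a constant value $\Lambda$ on the $M$-element subsets of some infinite set $\{m_1<m_2<\cdots\}$. Define
\[
s_l=\{m_{l+1},\dots,m_{l+M}\}\quad(1\leq l\leq L),\qquad h=\frac1L\sum_{l=1}^Lh_{s_l}.
\]
Each index $k$ in the support of $h$ lies in an interval $(\max I_{m_{t-1}},\max I_{m_t}]$, and $|h_{s_l}[k]|>\delta/2$ is possible only if $t-l\in\Lambda$. Since $\Lambda$ has at most $K$ elements, $|h[k]|\leq\delta/2+K/L\leq\delta$. Finally, $|z_{s_l}-z_{s_1}|\leq2L$ for all $l$, so that
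\[
h(z_{s_1})\geq|z_{s_1}|-4L\geq\tfrac34|z_{s_1}|.
\]
We take $z=z_{s_1}/|z_{s_1}|$.
\end{proof}

\subsection{The extremal argument}

In this subsection, $X$ is a complex reflexive space which, as a real space, equals $Y\oplus Y'$ with $Y$, $Y'$, $q$ and $p$ as in Theorem \ref{thm:main}(a). We regard $Y$ as a subspace of the space $Z$ given there, and we denote by $R:X\to Y$ the real-linear projection with kernel $Y'$. After scaling the norm of $Z$, we fix $C\geq1$ which is a constant for the lower $\ell_q$-estimate and satisfies
\begin{equation}\label{eq:norms}
|Rx|\leq\norm{x}\quad(x\in X),\qquad\norm{y}\leq C|y|\quad(y\in Y).
\end{equation}
Let $D$ be the set of those $b\in A$ which are weak limits of sequences $(a_i)\subseteq A$ with $\inf_i|R(a_i-b)|>0$.

\begin{lemma}\label{lem:W}
For every $b\in D$ and $0<\e\leq1/2$, there is an infinite-dimensional real-linear subspace $W\subseteq X$ such that
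\[
\norm{w}\leq2C|Rw|\quad\text{and}\quad\norm{b+w}\leq1+\e\norm{w}+\tfrac12\norm{w}^2\qquad(w\in W).
\]
\end{lemma}

\begin{proof}
Put $\xi_i=a_i-b$, with $(a_i)$ as in the definition of $D$. Passing to a subsequence, we may assume that $(\xi_i)$ is basic with constant at most $2$, that $(R\xi_i)$ is equivalent to a seminormalized block sequence of $Z$, and that $(\xi_i-R\xi_i)$ is dominated by the basis of $\ell_p$. So there is $K$ such that every real combination $w=\sum c_i\xi_i$ of norm one satisfies $\norm{c}_q\leq K$ and
\[
\norm{w-Rw}\leq K\norm{c}_p\leq K^{1+q/p}\norm{c}_\infty^{1-q/p}.
\]
Applying Proposition \ref{prop:tangent} to tails of $(\xi_i)$, we find a normalized real block sequence $(w_j)$ of $(\xi_i)$ such that
\[
\norm{w_j-Rw_j}\leq2^{-j-2}\e,\qquad\big|\re\big(\overline{f(b)}f(w_j)\big)\big|\leq2^{-j-2}\e\quad(f\in\ext B_{X^*}).
\]
Let $W$ be the real span of $(w_j)$. The coefficients of any $w\in W$ are bounded by $4\norm{w}$. Hence $\norm{w-Rw}\leq\norm{w}/2$, which gives the first inequality. Also, for $f\in\ext B_{X^*}$,
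\[
|f(b+w)|^2=1+2\re\big(\overline{f(b)}f(w)\big)+|f(w)|^2\leq1+2\e\norm{w}+\norm{w}^2,
\]
which gives the second one.
\end{proof}

\begin{lemma}\label{lem:cut}
For every $\gamma>0$ there is a blocking of the FDD with the following property. If $a\in A$, $j\geq0$ and $|P_{>j+1}Ra|\geq\gamma$, then there is $b\in D$ with $|P_jR(a-b)|\leq\gamma$.
\end{lemma}

\begin{proof}
It suffices to show, for the original FDD, that for each $n\geq0$ there is $n'>n$ such that every $a\in A$ with $|P_{>n'}Ra|\geq\gamma$ admits $b\in D$ with $|P_nR(a-b)|\leq\gamma$. If this fails, take a counterexample $a_i$ for each $n'=i>n$. Along a subsequence, $a_i$ converges weakly to some $b\in A$. Since $|P_{>i}Rb|\to0$, we have $\liminf_i|R(a_i-b)|\geq\gamma$, and so $b\in D$. But $P_nR$ has finite rank, so $|P_nR(a_i-b)|\to0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:below}
The space $X$ fails the aDPr.
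\end{theorem}

\begin{proof}
Suppose that $X$ has the aDPr. Fix $0<\gamma<1/(6C^2)$ and pass to the blocking given by Lemma \ref{lem:cut}. Let $q'$ be the conjugate exponent of $q$. Let $\G$ be the set of all $\gamma$-flat functionals which can be written as $g=g_1+\dots+g_m$, where the $g_i$ have successive supports and $\sum_i|g_i|^{q'}\leq1$. The set $\G$ is invariant under each $P_j^*$. By H\"older's inequality and the lower estimate, $|g|\leq C$ for all $g\in\G$. Define
\[
V=\sup\{g(Rx):g\in\G,\ x\in B_X\}.
\]
By \eqref{eq:norms} and Lemma \ref{lem:flat} applied to the subspace $Y$, we have $1/(2C)\leq V\leq C$.

\smallskip\noindent
\textbf{Step 1:} the supremum is almost attained on $D$. By Lemma \ref{lem:LMP}, there are $g\in\G$ and $a\in A$ with $g(Ra)\geq V-\gamma$. Each coordinate contributes at most $\gamma$, in absolute value, to $g(Ra)$. Let $j\geq0$ be the least integer such that $g(P_{>j+2}Ra)<C\gamma$. Then
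\[
g(P_{>j+1}Ra)\geq C\gamma .
\]
For $j\geq1$ this follows from minimality, and for $j=0$ from $V-2\gamma\geq C\gamma$. Thus $|P_{>j+1}Ra|\geq\gamma$, and Lemma \ref{lem:cut} provides $b\in D$ with $|P_jR(a-b)|\leq\gamma$. The functional $g_0=P_j^*g\in\G$ satisfies
\begin{equation}\label{eq:step1}
g_0(Rb)\geq g(P_jRa)-C\gamma\geq(V-\gamma)-2\gamma-2C\gamma\geq V-5C\gamma .
\end{equation}

\smallskip\noindent
\textbf{Step 2:} moving in a tangent direction. Choose $n>j$ with $|P_{>n}Rb|\leq\gamma$, and let $W$ be given by Lemma \ref{lem:W} for $b$ and $\e=\gamma$. The subspace $R(W)$ is infinite-dimensional. So Lemma \ref{lem:flat} gives $w\in W$ and a $\gamma$-flat $h\in B_{Z^*}$ with
\[
|Rw|=1,\qquad P_nRw=0,\qquad P_n^*h=0,\qquad h(Rw)\geq1/2 .
\]
Notice that $\norm{w}\leq2C$, $g_0(Rw)=0$ and $|h(Rb)|\leq\gamma$.

If $\lambda,\mu\geq0$ and $\lambda^{q'}+\mu^{q'}=1$, then $\lambda g_0+\mu h\in\G$. Therefore, by \eqref{eq:step1}, for every $t>0$,
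\[
V\norm{b+tw}\geq(\lambda g_0+\mu h)\big(R(b+tw)\big)\geq\lambda V+\mu\frac t2-6C\gamma .
\]
We maximize over $\lambda$ and $\mu$ and estimate the left-hand side by Lemma \ref{lem:W}. This gives
\[
\big(V^q+(t/2)^q\big)^{1/q}\leq V\big(1+2C\gamma t+2C^2t^2\big)+6C\gamma\qquad(t>0).
\]
Here $V$ depends on $\gamma$, but $C$ does not. Let $\gamma\to0$ along a sequence for which $V$ converges to some $V_0\in[1/(2C),C]$. We obtain
\[
1+\Big(\frac{t}{2V_0}\Big)^q\leq(1+2C^2t^2)^q\qquad(t>0).
\]
Since $q<2$, this is false for small $t$.
\end{proof}

\section{The exponent two and the main theorem}\label{sec:two}

\subsection{Subspaces of $\ell_2$-sums}

We again maximize over flat functionals. At an almost optimal pair $(g,a)$, the value of $g$ on a tail of $a$ is proportional to the squared norm of the small coordinates of that tail. By \eqref{eq:circle}, this value is also a mean square of extreme functionals on the tail. We will see that the extreme functionals must then have a fixed amount of mass at each of many scales.

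\begin{theorem}\label{thm:two}
Let $X$ be an infinite-dimensional complex Banach space which embeds, as a real space, into $Z=(\bigoplus_kE_k)_{\ell_2}$, where the $E_k$ are finite-dimensional. Then $X$ fails the aDPr.
\end{theorem}

\begin{proof}
Suppose that $X$ has the aDPr. We may assume that $X\subseteq Z$ and $|x|\leq\norm{x}\leq C|x|$ on $X$. Distances are measured in $Z$.

\smallskip\noindent
\textbf{Step 1:} a blocking. Given $n$ and $\e>0$, there is $n'>n$ such that
\[
\dist(P_na,A)\leq|P_{(n,n']}a|+\e\qquad(a\in A).
\]
Otherwise, take a counterexample $a_i$ for each $n'=i$, and pass to a subsequence which converges weakly to some $b\in A$. Then
\[
\limsup_i\dist(P_na_i,A)\leq|P_{>n}b|\leq\liminf_i|P_{(n,i]}a_i|,
\]
a contradiction. A blocking of an $\ell_2$-sum is again an $\ell_2$-sum, so we may assume that
\begin{equation}\label{eq:trunc}
\dist(P_ka,A)\leq|a[k+1]|+1/k\qquad(a\in A,\ k\in\N).
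\end{equation}

\smallskip\noindent
\textbf{Step 2:} an almost optimal pair. Put
\[
V_\delta=\sup\{g(x):x\in B_X,\ g\in B_{Z^*}\text{ is $\delta$-flat}\},\qquad V=\inf_{\delta>0}V_\delta .
\]
By Lemma \ref{lem:flat}, $1/(2C)\leq V\leq1$. Fix an integer $J>18C^2$. Let $0<\eta<1$ be small, in a way which depends only on $C$ and $J$. The constants implicit in $O(\cdot)$ below depend only on $C$. Choose $0<\rho\leq\eta$ with $V_{\rho/V}\leq V+\eta$, and put
\[
\gamma=\eta\rho^2,\qquad\delta=\eta\gamma^2/3 .
\]
By Lemma \ref{lem:LMP}, there are a $\delta$-flat $g\in B_{Z^*}$ and $a\in A$ with
\[
m:=g(a)=\sup_{x\in B_X}g(x)\in[V-\eta,1].
\]
Call an index $k$ \emph{large} if $|a[k]|>\rho$. Call it \emph{bad} if $|a[k]|>\gamma$ or $k\leq1+1/\gamma$, and \emph{good} otherwise. There are at most $\rho^{-2}$ large indices, all of them bad, and at most $3\gamma^{-2}$ bad ones. Hence
\begin{equation}\label{eq:bad}
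\sum_{k\text{ bad}}|g(a[k])|\leq\eta .
\end{equation}
Put $\alpha_k=|a[k]|$ and $\beta_k=V|g[k]|$ if $k$ is not large, and $\alpha_k=\beta_k=0$ if it is large. We claim that
\begin{equation}\label{eq:energy}
\sum_k\big|Vg(a[k])-\alpha_k^2\big|=O(\sqrt\eta).
\end{equation}

First we check that $\norm{\alpha}_2\leq V+\eta$. We may assume $\norm{\alpha}_2>V$. Take $h\in B_{Z^*}$ with $|h[k]|=\alpha_k/\norm{\alpha}_2$ and $h(a[k])=\alpha_k^2/\norm{\alpha}_2$ for all $k$. Its truncations are $(\rho/V)$-flat, so $\norm{\alpha}_2=h(a)\leq V_{\rho/V}\leq V+\eta$.

Next, $\norm{\beta}_2\leq V$, and $Vg(a[k])\leq\alpha_k\beta_k$ when $k$ is not large. By \eqref{eq:bad},
\[
V(V-2\eta)\leq\sum_{k\text{ not large}}Vg(a[k])\leq\sum_k\alpha_k\beta_k\leq V(V+\eta).
\]
It follows that
\[
\sum_{k\text{ not large}}|\alpha_k\beta_k-Vg(a[k])|\leq3\eta\qquad\text{and}\qquad\norm{\alpha-\beta}_2^2\leq7\eta .
\]
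The second inequality gives $\sum_k|\alpha_k\beta_k-\alpha_k^2|\leq2\sqrt{7\eta}$. Using \eqref{eq:bad} for the large indices, we obtain \eqref{eq:energy}. In particular, $\sum_k\alpha_k^2\geq V^2-O(\sqrt\eta)$.

\smallskip\noindent
\textbf{Step 3:} a Hilbertian seminorm. Write $g|_X=m\re\varphi$, where $\varphi\in S_{X^*}$ and $\varphi(a)=1$. The face $\{f\in B_{X^*}:f(a)=1\}$ is weakly compact, so it is the norm-closed convex hull of its extreme points. Hence there is a finite convex combination $\varphi_0=\sum_i\lambda_if_i$ with $f_i\in\ext B_{X^*}$, $f_i(a)=1$ and $\norm{\varphi-\varphi_0}\leq\gamma$. Extend the real and imaginary parts of $f_i$ to functionals on $Z$ of norm at most $C$. This defines real-linear extensions $F_i:Z\to\C$. Put
\[
\sigma(z)=\Big(\sum_i\lambda_i|F_i(z)|^2\Big)^{1/2},\qquad\omega(I)=\sum_{k\in I}\sum_i\lambda_i\norm{F_i|_{E_k}}^2 .
\]
Then $\sigma$ is a seminorm on $Z$ and, by the Cauchy-Schwarz inequality,
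\begin{equation}\label{eq:omega}
\omega(\N)\leq2C^2,\qquad\sigma(P_Iz)\leq\omega(I)^{1/2}|P_Iz| .
\end{equation}
By \eqref{eq:circle}, $\re\varphi_0(a-b)=\frac12\sigma(a-b)^2$ for every $b\in A$. Let $u_k=P_{>k-1}a$. If $k$ is good, then \eqref{eq:trunc} shows that $u_k$ is within $2\gamma$ of the set $a-A$. Consequently,
\begin{equation}\label{eq:tails}
g(u_k)=\frac m2\,\sigma(u_k)^2+O(\gamma)\qquad(k\text{ good}).
\end{equation}

\smallskip\noindent
\textbf{Step 4:} each scale carries mass. For $2\leq j\leq J+1$, put $\tau=4^{-j}V^2$ and
\[
S_j=\Big\{k:\tau<\sum_{l\geq k}\alpha_l^2\leq4\tau\Big\}.
\]
The sets $S_j$ are pairwise disjoint finite intervals. Since $\alpha_k\leq\eta$ and, for small $\eta$, $\sum_k\alpha_k^2>V^2/4$, we have
\begin{equation}\label{eq:scale}
3\tau-\eta^2\leq\sum_{k\in S_j}\alpha_k^2\leq4\tau .
\end{equation}
By \eqref{eq:energy}, $Vg(u_k)\leq4\tau+O(\sqrt\eta)$ for $k\in S_j$. So, for small $\eta$, \eqref{eq:tails} and $m\geq V-\eta$ give
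\begin{equation}\label{eq:sigma}
\sigma(u_k)\leq3\sqrt\tau/V\qquad(k\in S_j\text{ good}).
\end{equation}

Removing the large indices splits $S_j$ into at most $\rho^{-2}+1$ intervals. For each of them which contains a good index, let $k$ and $l$ be its first and last good indices, and put $I=[k,l)$. Let $\mathcal I$ be the family of the intervals $I$ so obtained. Since $P_Ia=u_k-u_l$, formulas \eqref{eq:tails}, \eqref{eq:sigma} and \eqref{eq:omega} give
\begin{align*}
g(P_Ia)&\leq\tfrac12\big(\sigma(u_k)+\sigma(u_l)\big)\,\sigma(P_Ia)+O(\gamma)\\
&\leq\frac{3\sqrt\tau}{V}\,\omega(I)^{1/2}\Big(\sum_{\nu\in I}\alpha_\nu^2\Big)^{1/2}+O(\gamma).
\end{align*}
We sum over $\mathcal I$, using the Cauchy-Schwarz inequality, \eqref{eq:scale} and $(\rho^{-2}+1)\gamma\leq2\eta$. The result is
\[
\sum_{I\in\mathcal I}g(P_Ia)\leq\frac{6\tau}V\,\omega(S_j)^{1/2}+O(\eta).
\]
On the other hand, an index of $S_j$ which is not covered by $\mathcal I$ is either bad or one of the endpoints $l$, for which $|g(a[l])|\leq\gamma$. So \eqref{eq:bad}, \eqref{eq:energy} and \eqref{eq:scale} give
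\[
\sum_{I\in\mathcal I}g(P_Ia)\geq\frac{3\tau}V-O(\sqrt\eta).
\]
As $\tau\geq4^{-J-1}V^2$, we conclude that $\omega(S_j)\geq1/9$ for all $2\leq j\leq J+1$, provided that $\eta$ is small enough. By \eqref{eq:omega}, $J/9\leq2C^2$, which contradicts the choice of $J$.
\end{proof}

\subsection{Putting the results together}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The hypotheses do not depend on the choice of an equivalent norm. Taking adjoints in \eqref{eq:aDE}, we see that a reflexive space has the aDPr if and only if its dual does. So the result follows from Theorems \ref{thm:below} and \ref{thm:two}.
\end{proof}

For the corollary we use an embedding theorem of Odell and Schlumprecht (see \cite{OS}, and \cite[Section 3]{OSsurvey} for the passage from moduli to tree estimates). \emph{Let $1<r\leq q<\infty$. A separable reflexive real space with an equivalent AUC norm of power type $q$ and an equivalent AUS norm of power type $r$ embeds into a reflexive space with an FDD which has a lower $\ell_q$-estimate and an upper $\ell_r$-estimate.} We also use the standard fact that a reflexive space is AUS of power type $r$ if and only if its dual is AUC of the conjugate power type.

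\begin{proof}[Proof of Corollary \ref{cor:examples}]
(3). If $q<2$, the embedding theorem gives condition (a) with $Y'=\{0\}$. If $r>2$, it gives the same condition for the dual. If $q=r=2$, it gives condition (b).

(1). Each $X_j$ is AUC and AUS of power type $p_j$, and so it has property $(S_{p_j})$. Absorbing the finite-dimensional summands and grouping those with the same exponent, we may assume that every $X_j$ is infinite-dimensional and that $p_1<\dots<p_n$. If $p_1<2$, condition (a) holds with $Y=X_1$, $q=p_1$ and $Y'$ the sum of the other spaces. If $p_n>2$, the same argument applies to the dual. In the remaining case, $n=1$ and $p_1=2$, and we use (3).

(2). The spaces $T$ and $S$ are reflexive, and their natural bases are unconditional and have a lower $\ell_q$-estimate for every $q>1$ (see \cite{CS,Schl}). The complex spaces, regarded as real ones, have two-dimensional FDDs with the same properties. By duality, $T^*$ and $S^*$ have upper $\ell_p$-estimates, and hence property $(S_p)$, for every $p<\infty$. So each space in (2), or its dual, satisfies condition (a).

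Finally, numerical index one implies the aDPr, and so does the $H$-DPr for any $H\leq S_\C$.
\end{proof}

\section{In the opposite direction: a spear isomorphism}\label{sec:spear}

Theorem \ref{thm:spear} is a consequence of the following construction.

\begin{proposition}\label{prop:unimodular}
Let $\langle\cdot,\cdot\rangle$ be the standard bilinear pairing on complex $\ell_2$. There are bounded sets $A_0,B_0\subseteq\ell_2$ whose closed absolutely convex hulls are neighborhoods of zero and such that $|\langle a,b\rangle|=1$ for all $a\in A_0$ and $b\in B_0$.
\end{proposition}

\begin{proof}
Let $E$ be real $\ell_2$ and let $E_\C$ be its complexification. We index the coordinates of the Hilbert sum $E^4$ by the pairs $(k,l)\in\{0,1\}^2$. Let $Q_{kl}$ be the projection on $E^4$ which replaces the coordinate $(k,l)$ by zero. We work in $\mathcal H=\C^2\oplus E_\C^4$ with its standard bilinear pairing.

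Write $1-\sqrt{1-t^2}=\sum_{n\geq1}c_nt^{2n}$, where $c_n>0$ and $\sum c_n=1$. As in Krivine's proof of Grothendieck's inequality \cite{Krivine}, put
\[
\Phi(x)=\big(\sqrt{c_n}\,x^{\otimes2n}\big)_{n\geq1}\qquad(x\in B_{E^4}).
\]
The values lie in a separable real Hilbert space, which we identify with $E$. Then
\begin{equation}\label{eq:Phi}
\langle\Phi(x),\Phi(y)\rangle=1-\sqrt{1-\langle x,y\rangle^2},\qquad\norm{\Phi(x)}\leq\norm{x}^2 .
\end{equation}
Moreover, $\Phi$ is $2t$-Lipschitz on $tB_{E^4}$ for $t\leq1/2$, because $x\mapsto x^{\otimes2n}$ has Lipschitz constant at most $2nt^{2n-1}\leq2t$ there.

Let $e_0,e_1$ be the unit vectors of $\C^2$. For $r,s\in\{0,1\}$, write $r'=1-r$ and $s'=1-s$. For $x,y\in B_{E^4}$, define
\[
a_r(x)=\Big(e_r,\ \big(i^{\,1+rl-kl}x_{kl}\big)_{k,l}\Big),\qquad b_s(y)=\Big(e_0+i^se_1,\ \big(i^{\,ks}y_{kl}\big)_{k,l}\Big),
\]
where $i$ is the imaginary unit. Then
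\[
i^{-rs}\langle a_r(x),b_s(y)\rangle=1+\sum_{k,l}i^{\,1-(r-k)(s-l)}\langle x_{kl},y_{kl}\rangle .
\]
The coefficient in this sum is $i$ unless $(k,l)=(r',s')$, in which case it is $(-1)^{r+s}$. So, with $\vartheta=\langle Q_{r's'}x,Q_{r's'}y\rangle\in[-1,1]$,
\begin{equation}\label{eq:pairing}
i^{-rs}\langle a_r(x),b_s(y)\rangle=1+i\vartheta+(-1)^{r+s}\langle x_{r's'},y_{r's'}\rangle .
\end{equation}
Let $A_0$ consist of the vectors $a_r(x)$, for $r=0,1$, such that
\begin{equation}\label{eq:rows}
x_{r'l}=(-1)^r\,\Phi(Q_{r'l}x)\qquad(l=0,1).
\end{equation}
Let $B_0$ consist of the vectors $b_s(y)$, for $s=0,1$, such that
\[
y_{ks'}=-(-1)^s\,\Phi(Q_{ks'}y)\qquad(k=0,1).
\]
For such vectors, \eqref{eq:Phi} shows that the right-hand side of \eqref{eq:pairing} equals $\sqrt{1-\vartheta^2}+i\vartheta$, which has modulus one.

It remains to see that the closed absolutely convex hull $U$ of $A_0$ contains a ball. Let $\e=10^{-3}$, fix $r$, and prescribe $u=(x_{r0},x_{r1})$ with $\norm{u}\leq\e$. The right-hand sides of \eqref{eq:rows} define a map of the remaining variable $v=(x_{r'0},x_{r'1})\in\e B_{E^2}$. This map takes values in $3\e^2B_{E^2}$ and has Lipschitz constant at most $4\sqrt2\,\e<1$. So \eqref{eq:rows} has a solution with the prescribed $u$ and with $\norm{v}\leq3\e^2$.

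Since $a_r(0)=(e_r,0)\in A_0$, we have $a_r(x)-a_r(0)\in2U$. It follows that every real unit vector supported on a single coordinate $(r,l)$ belongs to $(2/\e)U+3\e B_{\mathcal H}$. Each element of $B_{\mathcal H}$ is the sum of a vector in $2U$ and of eight such unit vectors with complex coefficients of modulus at most one. Thus
\[
B_{\mathcal H}\subseteq(2+16/\e)\,U+\tfrac12B_{\mathcal H},
\]
and iteration gives $B_{\mathcal H}\subseteq2(2+16/\e)U$. The argument for $B_0$ is the same. One prescribes $(y_{0s},y_{1s})$ and uses that $e_0+e_1$ and $e_0+ie_1$ span $\C^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spear}]
Take $A_0$ and $B_0$ as in Proposition \ref{prop:unimodular}. Let $\norm{\cdot}_1$ be the norm whose unit ball is the closed absolutely convex hull of $A_0$, and put $\norm{z}_2=\sup_{b\in B_0}|\langle z,b\rangle|$. Both norms are equivalent to the Hilbert norm. Every operator $T:(\mathcal H,\norm{\cdot}_1)\to(\mathcal H,\norm{\cdot}_2)$ satisfies
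\[
\norm{T}=\sup\{|\langle Ta,b\rangle|:a\in A_0,\ b\in B_0\}.
\]
So the identity has norm one, and
\[
\max_{\theta\in S_\C}\norm{\id+\theta T}=\sup_{a\in A_0,\,b\in B_0}\big(|\langle a,b\rangle|+|\langle Ta,b\rangle|\big)=1+\norm{T}.\qedhere
\]
\end{proof}

By Theorem \ref{thm:two}, the two norms in Theorem \ref{thm:spear} can never be taken equal. Thus a negative answer to Problem \ref{prob:main} cannot come, as it does for real scalars, merely from two norming sets whose pairings have modulus one. It has to use the exact norming property in Lemma \ref{lem:LMP}. We end with a concrete case which our arguments do not reach.

\begin{problem}
Let $Y=(\bigoplus_n\ell_1^n)_{\ell_{3/2}}$ over the complex field, and let $X=\ell_3(Y)$. Does $X\oplus X^*$ have an equivalent norm with the aDPr?
\end{problem}

\end{document}
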